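# Many-body delocalization of interacting qubits by ac-driving with timing jitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of eight qubits indicate that a global drive of alternating sign takes a disordered Heisenberg chain out of the many-body-localized (MBL) regime. We prove such a statement for arbitrarily long chains, once the pulse durations have an arbitrarily small random jitter. At any disorder strength and any nonzero drive amplitude, the Loschmidt echo of random product states decays as $\exp(-t^{1-o(1)})$, while operators and entanglement spread over $t^{1-o(1)}$ sites. The exponent is optimal. In a finite chain every initial state thermalizes in polynomial time, and periodic repetition of a polynomially long pulse block makes all Floquet eigenstates thermal. The drive uses no information about the disorder.

## I. Introduction

A strongly disordered chain of interacting qubits can fail to thermalize [1,2]. In this MBL regime local observables remember the initial state, operators and entanglement spread logarithmically [3,4], and the Loschmidt echo decays as a power law [5]. In an ergodic phase one expects loss of memory, linear spreading and an exponential echo.

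Remizov, Shapiro and Rubtsov [6] proposed switching from the first behavior to the second by applying the same $\pi$-pulses of alternating sign to all qubits. They called the effect many-body synchronization. Their evidence is numerical, for eight qubits and one drive amplitude.

Whether a global drive delocalizes a long chain is a delicate question. MBL is believed to survive fast periodic driving [7] and even two-tone driving [8], and some systems stay localized under aperiodic driving [9]. Robust pulse sequences decouple disorder in experiments [10], but their analysis relies on an expansion for fast pulses. Timing noise has been studied in noninteracting Floquet chains [11].

Ballistic operator growth is well understood when each site or gate has its own source of randomness [12,13]. That independence reduces the averaged dynamics to a local stochastic process, and a global drive does not supply it. For a single random control, the closest rigorous results concern systems of fixed size. Banchi, Burgarth and Kastoryano [14] prove convergence to unitary designs for controllable systems and analyze the rate in a solvable chain. Scholin, Matsoukas-Roubeas and Subramanian [15] prove convergence to the Haar measure under global control, and leave the required sequence lengths open.

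Here we keep the Hamiltonian and the alternating pulses of Ref. [6] and randomize only the pulse durations. We prove that all three signatures of MBL disappear, at rates independent of the chain length. To our knowledge, no such bounds were previously known for a globally driven disordered chain.

The proof draws on four earlier ideas: the entropic drift of an operator's endpoint [12], frequency selection in a broadened ensemble [16], propagation of control along a chain [17], and the passage from almost invariant vectors to almost invariant states in the theory of amenable representations [18]. The new step is to apply these only in a window attached to the endpoint, where the errors can be summed independently of the system size.

Section II defines the model, Section III states and proves the results, and Section IV discusses their scope.

## II. Model

We consider an open chain of $L$ qubits. In the frame rotating with the carrier frequency, the two signs of the drive give

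$$
H_\pm=V+JH_0\pm fX,\qquad V=\tfrac12\sum_j\delta_j\sigma^z_j,\quad H_0=\sum_j b_j,\quad X=\sum_j\sigma_j^x, \tag{1}
$$

where $b_j=\vec\sigma_j\cdot\vec\sigma_{j+1}$. The detunings $\delta_j$ are independent and uniform on $[-W,W]$. After $n$ cycles the evolution is

$$
U_n=u_n\cdots u_1,\qquad u_i=e^{-i\tau_i'H_-}e^{-i\tau_iH_+}. \tag{2}
$$

The durations $\tau_i,\tau_i'$ are independent and uniform on $[\tau,\tau+\Delta]$. The protocol of Ref. [6] has $\Delta=0$. We allow any $J,f\neq0$ and any $W,\tau,\Delta>0$, so the elapsed time is of order $n$.

Let $U_n^g$ be the evolution with the same durations and with $H_\pm+g\sigma_1^z$ in place of $H_\pm$. We study

$$
A_n=(U_n^g)^\dagger A\,U_n \tag{3}
$$

in two cases.

- **Observable:** $g=0$ and $A\ne1$ is a Pauli string.
- **Echo:** $g\ne0$ and $A=1$. Then $S_n=|\langle\psi|A_n|\psi\rangle|$ is the Loschmidt echo used in Ref. [6].

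Operators carry the scalar product $\langle A,B\rangle=2^{-L}\operatorname{tr}A^\dagger B$, with norm $\|\cdot\|_2$. The superoperator $\mathsf P_\Lambda$ projects onto operators supported in a set $\Lambda$ of sites. The symbol $\mathbb E$ averages over durations at fixed detunings. The symbol $\mathbb E_\psi$ averages over product states with independent, uniformly random Bloch vectors. Constants $C,c>0$ may change from line to line and depend only on $J,f,W,\tau,\Delta,g$.

## III. Results for Loschmidt echo and operator spreading

### A. Statements

**Theorem 1.** *There are constants $c_0>0$ and $n_0$ with the following property. Suppose that $n_*=\min(n,\lfloor c_0L\rfloor)\ge n_0$, and put*

$$
\xi=n_*\exp[-(\ln n_*)^{3/4}]=n_*^{1-o(1)}.
$$

*Let $\Lambda_0$ be an interval of at most $n_*$ sites in the left half of the chain. Outside a set of detunings of probability at most $\exp[-\frac18(\ln n_*)^{4/3}]$, the following hold for the echo and for every Pauli string $A\neq1$ in $\Lambda_0$.*

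*(a) For every fixed $B$ with $\|B\|_2=1$ and every set $\Lambda$,*

$$
\mathbb E|\langle B,A_n\rangle|^2\le e^{-\xi},\qquad \mathbb E\|\mathsf P_\Lambda A_n\|_2^2\le2^{|\Lambda|}e^{-\xi}.
$$

*(b) $\mathbb E\,\mathbb E_\psi|\langle\psi|A_n|\psi\rangle|^2\le e^{-\xi}$. In particular, $\mathbb E\,\mathbb E_\psi S_n^2\le e^{-\xi}$.*

*(c) If $|\Lambda_0|\le\xi/2$, the entanglement entropy of $\Lambda_0$ in the state $U_n\psi$ has mean at least $|\Lambda_0|\ln2-e^{-\xi/4}$.*

Observables in the right half are covered by reflection. The exceptional probability is summable in $n_*$ and smaller than any power of it.

In (a) and (b) the squares are taken before averaging. By Markov's inequality, the decay therefore occurs in almost all individual unitary runs and is not a cancellation between runs. One stored timing sequence works for most disorder realizations.

The exponent of $\xi$ is optimal. Operators grow at most linearly (Lemma 2), so Eq. (14) below bounds the left side of (b) from below by $e^{-Cn}$.

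A stored block can also be repeated, which gives a strictly periodic drive with Floquet operator $F=U_N$. A period independent of $L$ then suppresses local memory at all times.

**Corollary.** *Let $A$ be a one-qubit Pauli operator and $N\le c_0L$. Averaged over durations and detunings,*

$$
\sup_{k\ge0}\ \frac1N\sum_{n=1}^N\|\mathsf P_\Lambda(F^{-k}A_nF^k)\|_2^2
$$

*is at most $C\,2^{|\Lambda|}N^{-1/2}$.*

The second theorem covers every initial state. Write $\pi_k(U)=U^{\otimes k}\otimes\bar U^{\otimes k}$, let $\Pi_k$ be its Haar average, and let $\|\cdot\|$ denote the operator norm.

**Theorem 2.** *Outside a set of detunings of probability at most $C/L$, the following hold.*

*(a) For all $k,n\ge1$, $\ \|\mathbb E\,\pi_k(U_n)-\Pi_k\|\le\exp[-c\,n(kL)^{-34}]$.*

*(b) Let $q\ge2$, $L\ge L_0(q)$ and $N\ge C(qL^2)^{35}$. With probability at least $1-2^{1-L}$ over the durations, every Pauli string $O\ne1$ satisfies*

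$$
\Big\|\frac1q\sum_{t=0}^{q-1}F^{-t}OF^t\Big\|\le\frac6{\sqrt q}.
$$

*In particular, $|\langle\alpha|O|\alpha\rangle|\le6/\sqrt q$ in every Floquet eigenstate $\alpha$.*

Part (a) with $k\le2$ applies to the Néel state of Ref. [6]. After $CL^{35}$ cycles, the mean squares of its fidelity, of each $\langle\sigma^z_j\rangle$ and of each $\langle\sigma_i^z\sigma_j^z\rangle$ with $i\ne j$ are $O(2^{-L})$. We have not optimized the powers of $L$.

### B. Second moment and light cone

Write $\hat G=[G,\,\cdot\,]$, and let $\mathsf Z$ be left multiplication by $\sigma_1^z$. The evolution (3) is generated by the Hermitian superoperators

$$
\mathsf L_\pm=\mathsf V+J\hat H_0\pm f\hat X,\qquad \mathsf V=\hat V+g\mathsf Z .
$$

Our main object is the second moment $K_n=\mathbb E\,|A_n\rangle\langle A_n|$, with the Frobenius norm $\|K\|_F^2=\operatorname{Tr}K^\dagger K$. Since the durations are independent and identically distributed,

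$$
K_n=\mathcal T^nK_0,\qquad \mathcal T=\varphi(\mathcal L_+)\varphi(\mathcal L_-),\qquad \mathcal L_\pm K=[\mathsf L_\pm,K], \tag{4}
$$

where $\varphi(\nu)=\mathbb E\,e^{i\nu\tau_1}$. The maps $\mathcal L_\pm$ are Hermitian, and $\mathcal T$ is a contraction.

**Lemma 1.** *If $\|K\|_F=1$ and $\|\mathcal TK\|_F^2=1-\varepsilon^2$, then $\|\min(|\mathcal L_\pm|,1)K\|_F\le C\varepsilon$.*

*Proof.* We have $|\varphi(\nu)|=|\sin(\nu\Delta/2)/(\nu\Delta/2)|$. Hence

$$
1-|\varphi(\nu)|^2\ge c\min(\nu^2,1),\qquad |1-\varphi(\nu)|\le C\min(|\nu|,1).
$$

Each factor of $\mathcal T$ lowers the squared norm by at most $\varepsilon^2$. The first inequality gives the claim for $\mathcal L_-$ and $K$, and for $\mathcal L_+$ and $K'=\varphi(\mathcal L_-)K$. The second gives $\|K-K'\|_F\le C\varepsilon$. ∎

The *endpoint* of a Pauli string is its rightmost nonidentity site. The identity has endpoint $0$. Let $\mathsf Q_x$ project onto strings with endpoint at most $x$, so that $\mathsf Q_x=0$ for $x<0$ and $\mathsf Q_x=1$ for $x\ge L$.

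**Lemma 2.** *There is a constant $v$ such that, if $A$ has endpoint $x_0$ and $k\le n$, the part of $A_k$ with endpoint farther than $vn$ from $x_0$ has norm at most $e^{-n}$.*

*Proof.* The only terms of $\mathsf L_\pm$ that fail to commute with $\mathsf Q_x$ are $J\hat b_x$ and, for $x=0$, $g\mathsf Z$. So $\mathsf L_\pm$ changes the endpoint by at most one, through blocks of norm at most $C$. Let $\mathsf D$ multiply strings with endpoint $x$ by $e^{|x-x_0|}$. Then $\|\mathsf D\mathsf L_\pm\mathsf D^{-1}-\mathsf L_\pm\|\le C$, and Grönwall's inequality gives $\|\mathsf DA_k\|_2\le e^{Ck}$. Take $v=C+1$. ∎

### C. Windows attached to the endpoint

Fix $K$ as in Lemma 1 and define

$$
\omega(\mathsf B)=\operatorname{Tr}K^\dagger\mathsf BK,\qquad p(x)=\omega(\mathsf Q_x-\mathsf Q_{x-1}).
$$

Then $p$ is a probability distribution of the endpoint. We will show that small $\varepsilon$ forces $p(x+1)\approx4p(x)$, which is incompatible with normalization.

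First, for every superoperator $\mathsf B$,

$$
|\omega([\mathsf L_\pm,\mathsf B])|\le C\varepsilon\big(\|\mathsf B\|+\|[\mathsf L_\pm,\mathsf B]\|\big). \tag{5}
$$

To see this, let $K_<$ be the spectral part of $K$ with $|\mathcal L_\pm|\le1$. By Lemma 1, both $\|K-K_<\|_F$ and $\|\mathcal L_\pm K_<\|_F$ are at most $C\varepsilon$. Replacing $K$ by $K_<$ costs $C\varepsilon\|[\mathsf L_\pm,\mathsf B]\|$. What remains equals

$$
\operatorname{Tr}(\mathcal L_\pm K_<)^\dagger\mathsf BK_<-\operatorname{Tr}K_<^\dagger\mathsf B\,\mathcal L_\pm K_<,
$$

which is at most $C\varepsilon\|\mathsf B\|$ in modulus.

Operator space is a tensor product over sites. For $x,r\ge1$, let $\mathcal A_r(x)$ consist of the superoperators $\mathsf B$ that act as the identity on the sites left of $x-r$ and satisfy

$$
\mathsf B=\mathsf E\mathsf B\mathsf E,\qquad \mathsf E=\mathsf Q_{x+r}-\mathsf Q_{x-r-1}.
$$

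Thus $\mathsf B$ acts only on strings that end in the window $[x-r,x+r]$, and changes them only there. These sets increase with $r$.

Call $\mathsf G$ *admissible* if it is a sum of commutators with site and bond operators, plus a left multiplication on site 1, with one term of norm at most $C$ for each.

Terms of $\mathsf G$ to the left of the window commute with $\mathsf B\in\mathcal A_r(x)$. Terms to its right annihilate $\mathsf B$ from both sides, because a commutator kills the identity and has traceless output. The remaining $O(r)$ terms commute with $\mathsf Q_{x+r+1}$ and $\mathsf Q_{x-r-2}$. Therefore

$$
[\mathsf G,\mathsf B]\in\mathcal A_{r+1}(x),\qquad\|[\mathsf G,\mathsf B]\|\le Cr\|\mathsf B\|. \tag{6}
$$

We measure the failure of invariance near $x$ by the seminorms

$$
N_r(\mathsf G)=\sup\{|\omega([\mathsf G,\mathsf B])|:\ \mathsf B\in\mathcal A_r(x),\ \|\mathsf B\|\le1\}.
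$$

For admissible $\mathsf G$ and $\mathsf G'$, the Jacobi identity and (6) give

$$
N_r([\mathsf G,\mathsf G'])\le Cr\,[N_{r+1}(\mathsf G)+N_{r+1}(\mathsf G')]. \tag{7}
$$

Fix an integer $m\ge1$ and put $e(x)=N_{15m}(\mathsf L_+)+N_{15m}(\mathsf L_-)$.

**Lemma 3.** $\ \sum_x e(x)\le Cm^2\varepsilon$.

*Proof.* Fix the sign and put $r=15m$. For each $x$ choose a maximizing $\mathsf B_x$, with its phase adjusted so that $\omega([\mathsf L_\pm,\mathsf B_x])\ge0$. Let $\mathsf B$ be the sum of the $\mathsf B_x$ over one residue class modulo $2r+3$. The summands act on mutually orthogonal ranges of endpoints, and by (6) so do their commutators with $\mathsf L_\pm$. Hence $\|\mathsf B\|\le1$ and $\|[\mathsf L_\pm,\mathsf B]\|\le Cr$. Apply (5) and add up the classes. ∎

The absence of any factor of $L$ in Lemma 3 is what makes the final rates independent of size.

### D. From the global drive to local rotations

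Fix $0<\eta\le1$ and set $\delta_0=\delta_1+2g$. Call a site $z$ *isolated for $x$* if

$$
|\delta_z|\ge\eta,\qquad\big||\delta_z|-|\delta_j|\big|\ge\eta\quad\text{for all }j\ne z\text{ with }0\le j\le L,\ |j-x|\le15m.
$$

Call $x$ *good* if two adjacent sites $y,y+1$, with $x<y\le x+m$, are isolated for $x$. The site $x$ itself may be resonant with its neighbors.

**Lemma 4.** *Let $x$ be good and $M=\eta^{-1}(Cm)^{6m+8}$. Then $N_1(\mathsf G)\le Me(x)$ for $\mathsf G=\hat\sigma^a_x,\ \hat\sigma^a_{x+1},\ \hat b_x$. If $x=1$ and $g\ne0$, the same holds for $\mathsf G=\mathsf Z$.*

*Proof.* We build these generators from $\mathsf L_\pm$. By (7), each level of commutators costs a factor $Cm$ and one unit of radius.

*Separating the terms.* Since $[X,H_0]=0$ and $[\sigma^x,[\sigma^x,\sigma^z]]=4\sigma^z$,

$$
\hat X=\frac{\mathsf L_+-\mathsf L_-}{2f},\qquad \mathsf V=\tfrac14[\hat X,[\hat X,\mathsf L_+]],\qquad J\hat H_0=\mathsf L_+-\mathsf V-f\hat X. \tag{8}
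$$

*Selecting an isolated site.* Let $\mathsf X(t)=e^{it\mathsf V}\hat Xe^{-it\mathsf V}$. Its term on a site $j\ge2$ is $\cos(\delta_jt)\hat\sigma_j^x-\sin(\delta_jt)\hat\sigma_j^y$. On site 1, left multiplication rotates with frequency $\delta_0$ and right multiplication with frequency $\delta_1$.

For $\mathsf B\in\mathcal A_r(x)$ we have

$$
[\mathsf X(t),\mathsf B]=e^{it\mathsf V}\mathsf B'e^{-it\mathsf V},\qquad \mathsf B'=[\hat X,e^{-it\mathsf V}\mathsf Be^{it\mathsf V}].
$$

Only one-site terms inside the window act here. So $\mathsf B'$ and all its conjugates by $e^{is\mathsf V}$ lie in $\mathcal A_{r+1}(x)$ and have norm at most $Cr\|\mathsf B\|$. Integrating the derivative of $\omega(e^{is\mathsf V}\mathsf B'e^{-is\mathsf V})$ from $0$ to $t$ gives

$$
N_r(\mathsf X(t))\le N_{r+1}(\hat X)+Cr|t|\,N_{r+1}(\mathsf V). \tag{9}
$$

Choose a real even Schwartz function $\kappa$ whose Fourier transform equals $1$ at zero and vanishes outside $(-1,1)$. For $z=y,y+1$, isolation implies

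$$
2\eta\!\int\!\kappa(\eta t)\cos(\delta_zt)\,\mathsf X(t)\,dt=\hat\sigma_z^x,\qquad -2\eta\!\int\!\kappa(\eta t)\sin(\delta_zt)\,\mathsf X(t)\,dt=\hat\sigma_z^y, \tag{10}
$$

up to terms outside the window, which do not contribute to $N_r$. By (9), this step costs a factor $Cm/\eta$ and one unit of radius. One more commutator gives $\hat\sigma_z^z$.

*Moving to $x$.* The map

$$
\mathcal C_j\mathsf G=\tfrac18\sum_a[\hat\sigma_j^a,[\hat\sigma_j^a,\mathsf G]]
$$

keeps the Pauli terms of $\mathsf G$ that act nontrivially on site $j$. Also, $(1+b_{j-1})/2$ swaps sites $j-1$ and $j$. Consequently

$$
\hat b_{j-1}=\mathcal C_j\hat H_0-\mathcal C_{j+1}\mathcal C_j\hat H_0,\qquad \hat\sigma_{j-1}^a=\hat\sigma_j^a-\tfrac18[\hat b_{j-1},[\hat b_{j-1},\hat\sigma_j^a]]. \tag{11}
$$

Six levels of commutators thus take us from the pair $j,j+1$ to the pair $j-1,j$. After at most $m$ such steps we reach $x,x+1$. Finally,

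$$
\hat b_x=\mathcal C_{x+1}\mathcal C_x\hat H_0,\qquad g\mathsf Z=\mathcal C_1\mathsf V-\tfrac12\delta_1\hat\sigma_1^z .
$$

Every superoperator to which (7) was applied is admissible. There are at most $6m+8$ levels, so the radius stays at least $1$. The factor $1/\eta$ occurs only once. ∎

**Lemma 5.** *If $x+m+1\le L$, then $x$ fails to be good with probability at most $(Cm\eta)^{m/6}$.*

*Proof.* If $x$ is not good, at least $m/2$ of the sites $x+1,\dots,x+m+1$ are not isolated. Reveal the other detunings in the window first, and then these in order. Call one of these sites a *hit* if its $|\delta|$ is closer than $\eta$ to zero or to a modulus revealed earlier. Each hit has conditional probability at most $Cm\eta$.

A nonisolated site that is not a hit is closer than $\eta$ to a later hit. Sites that are not hits are mutually $\eta$-separated, so each hit accounts for at most two of them. There are therefore at least $m/6$ hits. Sum over their at most $2^{m+1}$ possible locations. ∎

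### E. Contraction of the second moment

**Proposition.** *Let $Y$ be an interval of endpoints in which every $x\ge1$ is good. Allow $0\in Y$ only if $g\neq0$ and $1\in Y$. Let $\mathsf E_Y$ project onto strings with endpoint in $Y$. If $\|(1-\mathsf E_Y)K\|_F\le\frac12\|K\|_F$, then*

$$
\|\mathcal TK\|_F\le e^{-\gamma}\|K\|_F,\qquad\gamma=\eta^2(Cm)^{-Cm}.
$$

*Proof.* Normalize $K$ and take a good $x$. For each of the 15 nonidentity Pauli strings $P$ on sites $x,x+1$, let $\mathsf B_P$ project onto strings that equal $P$ there and are the identity farther right. These projectors lie in $\mathcal A_1(x)$, and remain there under conjugation by two-qubit gates on $x,x+1$. Clifford gates map any one of them to any other.

Up to a phase, every two-qubit gate is a product of a bounded number of factors $e^{i\theta\sigma^a}$ and $e^{i\theta b}$ with $|\theta|\le\pi$ [19]. By Lemma 4, each factor changes the value of $\omega$ by at most $\pi Me(x)$. So the 15 numbers $\omega(\mathsf B_P)$ agree to within $CMe(x)$. Three of them add up to $p(x)$, and the other twelve add up to $p(x+1)$. Hence

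$$
p(x)\le\tfrac14p(x+1)+CMe(x). \tag{12}
$$

If $0\in Y$, conjugation by $e^{i\pi\mathsf Z/2}$ maps $\mathsf Q_0$ to the projector onto the string $\sigma_1^z$. This gives $p(0)\le p(1)+CMe(1)$.

Let $s$ be the sum of $p(x)$ over $x\in Y$ with $x\ge1$. The total weight outside $Y$ is at most $1/4$. Summing (12) and using Lemma 3 gives

$$
s\le\tfrac14\big(s+\tfrac14\big)+CMm^2\varepsilon .
$$

Therefore

$$
\tfrac34\le\omega(\mathsf E_Y)\le2s+CMm^2\varepsilon\le\tfrac16+CMm^2\varepsilon .
$$

Thus $\varepsilon\ge c/(Mm^2)$, which is the claim. ∎

### F. Proof of Theorem 1 and the Corollary

Take $c_0=1/(2v+6)$, $m=\lceil(\ln n_*)^{2/3}\rceil$ and $\eta=e^{-m}$. We require all sites within distance $vn_*$ of $\Lambda_0$ to be good for the observable case, and all sites in $[1,vn_*]$ to be good for the echo. For large $n_0$, Lemma 5 bounds the failure probability by

$$
Cn_*(Cme^{-m})^{m/6}\le\exp[-\tfrac18(\ln n_*)^{4/3}].
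$$

Moreover $\gamma\ge e^{-Cm\ln m}$, so $\gamma n_*/(\xi\ln n_*)\to\infty$ as $n_*\to\infty$.

Let $Y$ consist of the endpoints within $vn_*$ of the endpoint of $A$. For $g=0$ we omit $0$, which carries no weight because $A_k$ is traceless. For $k\le n_*$, Lemma 2 gives

$$
\|(1-\mathsf E_Y)K_k\|_F\le\mathbb E\|(1-\mathsf E_Y)A_k\|_2\le e^{-n_*}.
$$

At each such step, either $\|K_k\|_F\le2e^{-n_*}$ already, or the Proposition applies. Since $\|K_0\|_F=1$, $\gamma\le1$ and $\mathcal T$ is a contraction,

$$
\|K_n\|_F\le2e^{-\gamma n_*}. \tag{13}
$$

*(a)* A projector $\mathsf P$ of rank $d$ satisfies $\mathbb E\|\mathsf PA_n\|_2^2=\operatorname{Tr}\mathsf PK_n\le\sqrt d\,\|K_n\|_F$. Use $d=1$ and $d=4^{|\Lambda|}$.

*(b)* Let $|P|$ be the number of nonidentity factors of a Pauli string. Averaging over the Bloch vectors gives

$$
\mathbb E_\psi|\langle\psi|A_n|\psi\rangle|^2=\sum_P3^{-|P|}|\langle P,A_n\rangle|^2. \tag{14}
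$$

Up to weight $2e^{-2n_*}$, the operator $A_n$ is supported in a fixed interval of $\ell\le Cn_*$ sites. For $n=n_*$ this follows from Lemma 2 and, for observables, its mirror image. For $n>n_*$ we take the whole chain.

That interval supports at most $(3\ell+1)^s$ strings with $|P|\le s$. Choose $s=\lfloor\gamma n_*/\ln(3\ell+1)\rfloor$. By the rank bound and (13), these strings have mean weight at most $2e^{-\gamma n_*/2}$. The remaining strings in the interval contribute at most $3^{-s}$ to (14). The total is below $e^{-\xi}$ for large $n_0$.

*(c)* Put $r=|\Lambda_0|$. Expanding the reduced state $\rho$ in Pauli strings and using (b),

$$
\mathbb E\,\mathbb E_\psi\operatorname{tr}\rho^2\le2^{-r}(1+4^re^{-\xi})\le2^{-r}(1+e^{-\xi/4}).
$$

The entropy is at least $-\ln\operatorname{tr}\rho^2$, so Jensen's inequality completes the proof. ∎

*Proof of the Corollary.* Put $R=N^{-1}\sum_{n\le N}|A_n\rangle\langle A_n|$. Conjugation by $F^k$ preserves $\|R\|_F$, so the supremum is at most $2^{|\Lambda|}\|R\|_F$.

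For $n<n'$, the overlap $\langle A_n,A_{n'}\rangle$ has the same law as $\langle A,A_{n'-n}\rangle$. By Theorem 1(a), its mean square over durations and detunings is bounded by a summable function of $n'-n$. Hence the mean of

$$
\|R\|_F^2=N^{-2}\sum_{n,n'}|\langle A_n,A_{n'}\rangle|^2
$$

is at most $C/N$. ∎

### G. Proof of Theorem 2

Take $g=0$ and $\eta=L^{-3}$. With probability at least $1-C/L$, all the $|\delta_j|$ are $\eta$-separated from one another and from zero.

*(a)* Let $G^{(k)}$ be the generator representing $G$ in $\pi_k$, so that $\|G^{(k)}\|\le2k\|G\|$. The operator $M_k=\mathbb E\,\pi_k(u_1)$ equals $\varphi(-H_-^{(k)})\varphi(-H_+^{(k)})$, so the proof of Lemma 1 applies to it.

Let $\Phi$ be a unit vector with $\Pi_k\Phi=0$ and $\|M_k\Phi\|^2=1-\varepsilon^2$. Put $N(G)=\|G^{(k)}\Phi\|$. Lemma 1 gives $N(H_\pm)\le CkL\varepsilon$. For operators of norm $O(L)$, the analogues of (7) and (9) are

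$$
N([G,G'])\le CkL\,[N(G)+N(G')],\qquad N(e^{itV}Xe^{-itV})\le N(X)+CkL|t|N(V).
$$

Equations (8) and (10) now apply to every site, and $b_j=\mathcal C_{j+1}\mathcal C_jH_0$. These are eight levels in all, with one factor $1/\eta$. Hence

$$
N(\sigma_j^a),\ N(b_j)\le C(kL)^{12}\varepsilon .
$$

By the gate decomposition used in Section III E, every two-qubit gate on a bond moves $\Phi$ by at most $C(kL)^{12}\varepsilon$. So does the projector $\Pi_{k,j}$ obtained by Haar averaging over the gates on bond $j$.

The spectral gap theorem for local random circuits [20] implies that, for unit vectors with $\Pi_k\Phi=0$,

$$
\frac1{L-1}\sum_j\|(1-\Pi_{k,j})\Phi\|^2\ge\frac c{Lk^{10}} .
$$

Thus $\varepsilon^2\ge c(kL)^{-34}$. Since $M_k\Pi_k=\Pi_kM_k=\Pi_k$, part (a) follows.

*(b)* Let $D=2^L$ and $\bar O=q^{-1}\sum_{t<q}F^{-t}OF^t$. First let $F$ be Haar distributed. All nonidentity Pauli strings are unitarily equivalent, so the law of $\|\bar O\|$ does not depend on $O$.

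By strong asymptotic freeness [21], the norm of any fixed polynomial in $F,F^\dagger,O$ converges as $D\to\infty$ to its value for a Haar unitary free from $O$. In that limit the $F^{-t}OF^t$ are $q$ free traceless involutions, whose sum has norm $2\sqrt{q-1}$ [22]. Hence $\|\bar O\|\to2\sqrt{q-1}/q<2/\sqrt q$.

The function $F\mapsto\|\bar O\|$ is $q$-Lipschitz in the Frobenius norm. On $U(D)$, a $q$-Lipschitz function exceeds its mean by $s$ with probability at most $\exp(-Ds^2/12q^2)$ [23]. For large $L$, the probability that $\|\bar O\|>3/\sqrt q$ is therefore at most $e^{-c_qD}$, and

$$
\mathbb E_{\rm Haar}\operatorname{tr}\bar O^{4L}\le D\big[(3/\sqrt q)^{4L}+e^{-c_qD}\big].
$$

Now let $F=U_N$ and $k=4qL$. The trace is a linear combination of matrix elements of $\pi_{k'}(F)$ with $k'\le k$, whose coefficients have total modulus at most $D^{3k}$. By (a), for $N\ge C(kL)^{35}$ its mean differs from the Haar mean by at most $D^{-k}$. For $L\ge L_0(q)$ this gives

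$$
\mathbb E\operatorname{tr}\bar O^{4L}\le2D(3/\sqrt q)^{4L}.
$$

By Markov's inequality, $\|\bar O\|>6/\sqrt q$ has probability at most $2^{1-3L}$. A union bound over the $4^L$ strings proves the norm estimate. In an eigenstate of $F$, the operators $O$ and $\bar O$ have the same expectation. ∎

## IV. Discussion

Reference [6] suggested that a drive which ignores the disorder realization can undo many-body localization. With timing jitter, this holds for arbitrarily long chains and without any condition relating the drive amplitude or pulse length to the disorder. The power-law echo and logarithmic spreading of MBL are replaced by the ergodic laws, up to a factor $t^{o(1)}$. That factor comes from rare resonant stretches. If one fixed pair $(m,\eta)$ makes all relevant sites good, Eq. (13) gives exponential decay of correlations and ballistic operator spreading.

The mechanism differs from averaging the disorder away. Different detunings allow one global field to distinguish neighboring qubits, and the endpoint of an operator then drifts outward as it does in a random circuit.

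The results have three limitations. The constants are far too conservative to predict laboratory time scales. The size-independent rates concern infinite-temperature correlations and random product states, while for a prescribed state such as the Néel state we prove only a time polynomial in $L$. Finally, our periodic drives repeat long blocks of unequal pulses. The exactly periodic two-pulse sequence, $\Delta=0$, remains open, and the expected stability of Floquet MBL [7] suggests that no theorem valid for all parameters can hold there.
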